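\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tw}{{(1)}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sTor}{\mathcal{T}or}

\title{An elementary proof of non-commutative\\
Hodge-to-de Rham degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction}

Deligne and Illusie \cite{DI} discovered that the degeneration of the
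Hodge-to-de Rham spectral sequence can be seen modulo a prime: it holds
for a smooth proper variety over a perfect field $k$ of characteristic
$p$, provided the variety lifts to $W_2(k)$ and has dimension less than
$p$. The spectral sequence has a counterpart for an arbitrary
associative algebra, with Hochschild homology in place of differential
forms and cyclic homology in place of de Rham cohomology. Motivated by
a conjecture of Kontsevich (see \cite{KS}), Kaledin \cite{K1} carried
the theorem over to this setting. His main result, Theorem 6.1 of that
paper, concerns a sheaf of algebras $A$ on a site of cohomological
dimension at most $m$, whose diagonal bimodule has a flat resolution of
length $n$. If $A$ lifts to $W_2(k)$, its Hochschild homology is
finite-dimensional, and $p$ is odd and greater than $n+m$, then the
Hochschild-to-cyclic spectral sequence degenerates.

The proof in \cite{K1} passes through the homology of several
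enlargements of the cyclic category and a long comparison of bar
resolutions. Later work turned to smooth and proper DG algebras, for
which Kaledin proved the conjecture in \cite{K2} and \cite{K4}; an
argument by lifting to ring spectra is sketched in \cite{KKM}. The
shortest proof known to us is Mathew's \cite{M}. It rests on
B\"okstedt periodicity, the cyclotomic Frobenius, the K\"unneth theorem
for periodic topological cyclic homology, and a computation of
$THH(W_2(k))$ in low degrees.

\medskip

In this paper we prove Kaledin's theorem from textbook facts: the
homology of a cyclic group, the Dold--Kan correspondence, and the
circle action on the realization of a cyclic set. There is one
construction. We adjoin to $A^{\otimes p}$ variables $e_1,\dots,e_p$
with $de_i=1$, take invariants of the symmetric group, and form a fiber
product with the lifting of $A$. The resulting DG algebra maps to $A$,
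up to a Frobenius twist, by a map which is surjective on Hochschild
homology. The theorem follows by counting dimensions.

The argument works on any site, with or without enough points. It also
gives a little more than \cite{K1}: the prime may be $2$, and it is
enough that $n+m\leq 2p-2$. For a smooth variety of dimension $d$ this
reads $d<p$, as in \cite{DI}, where \cite{K1} needs $2d<p$. The
statement is Theorem~\ref{main}. We deduce degeneration in
characteristic $0$ for algebras with a suitable model over a finitely
generated ring, and we show by an example that the Noetherian
hypothesis proposed at the end of \cite{K1} cannot replace such a
model. Like \cite{K1}, we deal with sheaves of ordinary algebras; we
make no claim about the DG algebras of \cite{K4} and \cite{M}.

\subsection*{Sources of the ideas.}
The plan of comparing two filtrations is that of \cite{DI}. From
\cite{K1} we take the use of the $p$-fold subdivision,
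Lemma~\ref{diag}, the appeal to symmetries beyond the cyclic group, the
correction of an extension by means of the lifting, and the cyclic
tensor powers of Lemma~\ref{bounded}. All of this is proved again
below. Quasi-Frobenius maps come from \cite{K2}, \cite{K3}. The closest
precursor of Section~\ref{alg} is \cite{K4} (see also \cite{PVV}),
where multiplicative resolutions turn the Tate complex of
$A^{\otimes p}$ into a DG algebra, and the symmetric group is used to
split it. Our algebra $Q$ is a model for a truncation of such a
complex, and our $E$ is an algebraic form of the space $\wt{EG}$ of
equivariant topology. What we contribute is the short path from these
ideas to the theorem. Kaledin's comparison results are replaced by an
inclusion of twisted Hochschild complexes, and formality is replaced by
surjectivity, so that no cyclic structure has to be carried along.

\section{An outline of the argument.}

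\subsection{The dimension count.}
Let $h$ be the total dimension of $HH_\bullet(A)$. The spectral
sequence gives $\dim HC_l(A)+\dim HC_{l-1}(A)\leq h$, and degeneration
amounts to equality for large $l$. Now the Hochschild complex of $A$
has a subdivision $X$ on which the group $G=\Z/p\Z$ acts. It is the
Hochschild complex of $A^{\otimes p}$, twisted by the cyclic
permutation $\sigma$. By a Gysin sequence, it suffices to show that the
$G$-equivariant homology of $X$ has dimension $h$ in large degrees. In
those degrees, this homology is the limit of a second spectral
sequence, whose first page has dimension exactly $h$. So we must show
that every class on that page survives.

\subsection{Producing cycles.}
Suppose first that $A$ is the algebra of a monoid. Then
$x\mapsto x^{\otimes p}$ on the monoid extends to an algebra map from
the Frobenius twist $A^\tw$ to $(A^{\otimes p})^G$; this is a
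quasi-Frobenius map in the sense of \cite{K3}. The twist by $\sigma$
has no effect on invariant elements. Hence the Hochschild complex of
$A^\tw$ maps to $X^G$, and this provides all the cycles we need.

In general there is no such algebra map, but we are free to change both
its source and its target. The target $A^{\otimes p}$ may be enlarged
to a DG algebra $D$ by adding free $G$-modules in positive degrees,
because these have no Tate homology. The source may be replaced by a DG
algebra $R\to A^\tw$, as long as the map is surjective on Hochschild
homology. After these changes, a map $R\to D^G$ can be written down.

Section~\ref{cyc} fixes notation and recalls the Gysin sequence.
Section~\ref{filt} introduces the second filtration, Section~\ref{alg}
constructs $D$ and $R$, and Section~\ref{deg} contains the theorem.

\section{Cyclic objects and subdivision.}\label{cyc}

\setcounter{subsection}{-1}
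\subsection{Conventions.}
Let $k$ be a perfect field of characteristic $p>0$, and let
$W=W_2(k)$. For a module $V$ over $k$ or $W$, we write $V^\tw$ for its
base change along the Frobenius automorphism, and $v^\tw=1\otimes v$.
Let $\Sigma$ be the symmetric group on $p$ letters, and let
$G\subset\Sigma$ be generated by $\sigma=(1\,2\cdots p)$. Algebras are
associative and unital.

Complexes are graded homologically, with $K[j]_i=K_{i-j}$. Total
complexes are formed with direct sums, and a simplicial object is also
regarded as a complex. The truncation $\tau_{\geq j}K\subset K$
consists of the terms of degree $>j$ and the cycles of degree $j$.

We work with sheaves on a fixed small site $Z$, and write $\Hh_i$ for
homology sheaves. Sheafification is exact and commutes with colimits
and tensor products. Thus natural isomorphisms between the
constructions on vector spaces used below hold for sheaves as well.

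Assume that $H^i(Z,V)=0$ for $i>m$ and all sheaves $V$ of $k$-vector
spaces. Write $\Hy_l(K)=H^{-l}(Z,K)$ for hypercohomology. If $K$ lives
in non-negative degrees but is unbounded, this is computed from its
canonical truncation at any degree above $l+m$. Besides long exact
sequences, we use only that $\Hy_l(K^\tw)=\Hy_l(K)^\tw$, and that
\begin{equation}\label{van}
\Hy_l(K)=0\quad\text{if}\quad \Hh_i(K)=0\ \text{ for }\ l\leq i\leq l+m.
\end{equation}
So cohomology with supports would serve equally well.

\subsection{Twisted Hochschild complexes.}
Let $D$ be a sheaf of DG algebras in non-negative degrees, with an
automorphism $\sigma$. The simplicial object $C(D,\sigma)$ has the
complex $D^{\otimes(q+1)}$ in simplicial degree $q$. Its degeneracies
insert $1$, its faces other than the last multiply adjacent factors,
and its last face is
$$
x_0\otimes\dots\otimes x_q\ \mapsto\
\pm\,\sigma(x_q)x_0\otimes x_1\otimes\dots\otimes x_{q-1},
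$$
with the Koszul sign. Applying $\sigma$ to all factors is an
automorphism of $C(D,\sigma)$. If $\sigma$ is the identity, we write
$C(D)$.

For a sheaf of algebras $A$, the object $C(A)$ is cyclic. Denote by
$CC(M)$ the total complex of the $(b,B)$-bicomplex of a cyclic object
$M$ \cite[2.5]{L}, and put
$$
HH_l(A)=\Hy_l(C(A)),\qquad HC_l(A)=\Hy_l(CC(C(A))).
$$
The filtration by columns gives the {\em Hochschild-to-cyclic spectral
sequence}. Its first page in total degree $l$ is
$\bigoplus_{j\geq0}HH_{l-2j}(A)$, and it converges to $HC_l(A)$ by
\eqref{van}. Deleting the first column gives an endomorphism $u$ of the
spectral sequence, of degree $-2$, which is surjective on the first
page.

The {\em edgewise subdivision} of a cyclic object $M$ is the simplicial
object $(\sd M)_q=M_{p(q+1)-1}$, on which a map of ordered sets acts as
the concatenation of $p$ copies of itself. The generator of $G$ acts on
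$(\sd M)_q$ by the $(q+1)$-st power of the cyclic operator. Cutting
$p(q+1)$ tensor factors into $p$ consecutive blocks, we find that
$\sd C(A)$ is
\begin{equation}\label{X}
X=C(A^{\otimes p},\sigma),\qquad
X_q=\bigl(A^{\otimes(q+1)}\bigr)^{\otimes p},
\end{equation}
with $G$ permuting the blocks.

\subsection{The Gysin sequence.}
For a complex $M$ of sheaves of $k[G]$-modules, the {\em Tate complex}
is $T(M)=\bigoplus_{j\in\Z}Mt_j$, where $\deg t_j=j$ and
$$
d(xt_j)=(dx)t_j+(-1)^{\deg x}\delta_j(x)t_{j-1},\qquad
\delta_j=\begin{cases}1-\sigma,& j\text{ odd},\\
1+\sigma+\dots+\sigma^{p-1},& j\text{ even}.\end{cases}
$$
Both operators $\delta_j$ kill invariants. The quotient of $T(M)$ by
the terms with $j<0$ is the standard complex for the homology of $G$.
We denote it by $M_{hG}$, and the ordinary coinvariants by $M_G$.

The next lemma is classical; see \cite[Section 5]{Ch} for another
chain-level treatment.

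\begin{lemma}\label{gysin}
There are exact sequences $HC_{l-1}(A)\to\Hy_l(X_{hG})\to HC_l(A)$.
\end{lemma}

\begin{proof}
We recall three facts about a cyclic set $S$. Its realization has a
natural circle action, and for the representable cyclic set
$\Lambda[r]$ it is $S^1\times\Delta^r$, with the circle acting on the
first factor \cite[7.1]{L}. The complex $CC(k[S])$ computes, naturally
in $S$, the $S^1$-equivariant homology of $|S|$ \cite[7.2]{L}. Finally,
there is a natural homeomorphism $|\sd S|\cong|S|$ under which $G$ acts
as the subgroup of order $p$ in $S^1$ \cite[Section 1]{BHM}.

Consider the following complexes of functors from the cyclic category
$\Lambda$ to vector spaces:
$$
L:[r]\mapsto CC(k[\Lambda[r]]),\qquad
K:[r]\mapsto(\sd k[\Lambda[r]])_{hG}.
$$
By the facts above, $L$ is a resolution of the constant functor $k$,
and $K$ has the homology of the circle $S^1/G$. Both $H_0(K)$ and
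$H_1(K)$ are the constant functor $k$, since an equivariant map sends
an oriented orbit to an oriented orbit. So there is an exact triangle
$L[1]\to K\to L$.

The complexes $K$ and $L$ live in non-negative degrees, and their terms
are finite sums of the projective functors $k[\Lambda([q],-)]$. The
triangle is therefore realized by chain maps and chain homotopies. By
the Yoneda lemma, these are matrices of linear combinations of
morphisms of $\Lambda$, so they can be applied to any cyclic sheaf $M$.
We obtain an exact triangle $CC(M)[1]\to(\sd M)_{hG}\to CC(M)$. Now
take $M=C(A)$.
\end{proof}

\section{The conjugate filtration.}\label{filt}

\subsection{Tensor powers.}
Let $V$ be a vector space with a basis $S$. As a $\Sigma$-module,
\begin{equation}\label{split}
V^{\otimes p}=V_0\oplus V',
\end{equation}
where $V_0$ is spanned by the invariant vectors $s^{\otimes p}$,
$s\in S$, and $V'$ by the remaining monomials. The module $V'$ is free
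over the Sylow subgroup $G$, hence projective over $\Sigma$. Let $x_s$
be the coefficient of $s^{\otimes p}$ in a tensor $x$, and define
$$
\phi:(V^{\otimes p})^G\to V^\tw,\qquad \phi(x)=\sum_{s\in S}x_ss^\tw.
$$

\begin{lemma}\label{diag}
For every $j$, the formula $v^\tw\mapsto v^{\otimes p}t_j$ defines a
natural isomorphism $V^\tw\cong H_jT(V^{\otimes p})$. For invariant
$x$, it identifies $\phi(x)$ with the class of $xt_j$. The map $\phi$
is natural in $V$, and for a tensor product of two vector spaces we
have $\phi(x\otimes y)=\phi(x)\otimes\phi(y)$.
\end{lemma}

\begin{proof}
The complex $T(V')$ is acyclic and $T(V_0)$ has zero differential. Thus
$s^\tw\mapsto s^{\otimes p}t_j$ extends to a linear isomorphism, which
sends $\phi(x)$ to the class of $xt_j$. If $v=\sum\lambda_ss$, then
$\phi(v^{\otimes p})=\sum\lambda_s^ps^\tw=v^\tw$. So the isomorphism is
given by the stated formula. It is therefore natural, and so is $\phi$.
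For the last claim, use the product of the two bases.
\end{proof}

In particular, $\phi:(A^{\otimes p})^G\to A^\tw$ is defined for any
sheaf of algebras $A$, and it is an algebra map.

\subsection{The filtration.}
Let $Y$ be a simplicial object in complexes of sheaves of
$k[G]$-modules. For $j\geq1$, let $F_j(Y)$ be the total complex of the
simplicial object $q\mapsto\tau_{\geq j}T(Y_q)$. It lives in degrees
$\geq j$, and there is an exact triangle
\begin{equation}\label{gr}
F_{j+1}(Y)\longrightarrow F_j(Y)\longrightarrow \Hh_jT(Y_\bullet)[j],
\end{equation}
where $\Hh_jT(Y_\bullet)$ is the simplicial sheaf $q\mapsto\Hh_jT(Y_q)$.

\begin{lemma}\label{cartier}
For $X$ as in \eqref{X}, we have $\Hh_jT(X_\bullet)\cong C(A)^\tw$, and
there is an exact triangle $F_1(X)\to X_{hG}\to X_G$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{diag} to $V=A^{\otimes(q+1)}$. If
$v=a_0\otimes\dots\otimes a_q$ and $\alpha$ is a face or a degeneracy,
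then $\alpha(v^{\otimes p})=(\alpha v)^{\otimes p}$. So the
isomorphisms are simplicial. Next, the map $F_1(X)\to X_{hG}$ is
injective. In simplicial degree $q$, its cokernel is the two-term
complex $1-\sigma:X_q/X_q^G\to X_q$, which is a resolution of
$(X_q)_G$.
\end{proof}

\section{Liftable algebras.}\label{alg}

\subsection{An acyclic algebra.}
Let $E=k\langle e_1,\dots,e_p\rangle$ be the free associative DG
algebra with $\deg e_i=1$ and $de_i=1$. It is acyclic, because $1$ is a
boundary. The group $\Sigma$ acts by permuting the generators, and $G$
permutes the monomials of positive degree freely. For a sheaf of
algebras $A$, put
$$
D=A^{\otimes p}\otimes E,\qquad Q=D^\Sigma,\qquad Y=C(D,\sigma),
$$
where $\Sigma$ acts diagonally. The degree zero part of the complex
$Y_q$ is $X_q$.

\begin{lemma}\label{XY}
The inclusions $T(X_q)\to T(Y_q)$ and $F_j(X)\to F_j(Y)$ are
quasiisomorphisms.
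\end{lemma}

\begin{proof}
Each term of $Y_q/X_q$ is a sum of copies of the induced module
$X_q\otimes k[G]$, so its Tate complex is acyclic. Filtering $Y_q/X_q$
by degree, we see that $T(Y_q/X_q)$ is an increasing union of acyclic
complexes. This proves the first claim. The second follows by
truncating and totalizing.
\end{proof}

Extend $\phi$ to an algebra map $Q\to A^\tw$ by zero in positive
degrees. The element $e=e_1+\dots+e_p$ of $Q$ is a cycle, since
$de=p=0$.

\begin{lemma}\label{Q}
The map $\phi$ is a map of DG algebras, and it identifies $\Hh_0(Q)$
with $A^\tw$. Multiplication by $e$ is an isomorphism
$\Hh_0(Q)\to\Hh_1(Q)$, and $\Hh_i(Q)=0$ for $1<i<2p-2$.
\end{lemma}

\begin{proof}
It suffices to treat an ordinary algebra. Apply \eqref{split} to $V=A$:
$$
Q=(V_0\otimes E^\Sigma)\oplus(V'\otimes E)^\Sigma.
$$
The complex $V'\otimes E$ is acyclic, bounded below, and consists of
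projective $k[\Sigma]$-modules. It is therefore contractible, and the
second summand is acyclic. Since $\phi$ vanishes on this summand, we
are reduced to $A=k$ and $Q=E^\Sigma$.

We have $E_1^\Sigma=ke$, so the differential $E_1^\Sigma\to E_0=k$ is
zero. The complex $\dots\to E_2\to E_1$ is a projective resolution of
the trivial module $k$, and on projective modules the norm identifies
coinvariants with invariants. Hence
$$
H_0(E^\Sigma)=k,\qquad H_i(E^\Sigma)=H_{i-1}(\Sigma,k)\quad(i\geq1).
$$
In particular, $H_1(E^\Sigma)$ is a line, necessarily spanned by $e$.
It remains to recall that $H_i(\Sigma,k)=0$ for $0<i<2p-3$. Indeed, as
$G$ is a Sylow subgroup, $H_i(\Sigma,k)$ is a quotient of the
coinvariants of $H_i(G,k)$ under the normalizer of $G$. The normalizer
induces every automorphism $c\in\mathbb{F}_p^*$ of $G$, and $c$ acts on
$H_{2r-1}(G,k)$ and $H_{2r}(G,k)$ by $c^r$. So the coinvariants vanish
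for $0<r<p-1$.
\end{proof}

\subsection{Using the lifting.}
Over $W$, the element $e$ is no longer a cycle. This allows us to
remove $\Hh_1(Q)$.

\begin{prop}\label{R}
Assume that $A=\wt A/p$ for a flat sheaf of $W$-algebras $\wt A$. Then
there are a sheaf $R$ of DG $k$-algebras in non-negative degrees and a
DG algebra map $f:R\to Q$, such that $\eps=\phi\circ f$ identifies
$\Hh_0(R)$ with $A^\tw$, and $\Hh_i(R)=0$ for $0<i<2p-2$.
\end{prop}

\begin{proof}
Repeat the definitions over $W$:
$$
\wt D=\wt A^{\otimes_W p}\otimes_W W\langle e_1,\dots,e_p\rangle,
\qquad \wt Q=\wt D^\Sigma.
$$
By flatness, multiplication by $p$ and reduction modulo $p$ give an
exact sequence $0\to D\to\wt D\to D\to0$. The sequence of invariants
$$
0\longrightarrow Q\overset{p}{\longrightarrow}\wt Q\longrightarrow Q
\longrightarrow0
$$
is also exact. Indeed, locally a section of $Q$ is a linear combination
of orbit sums of monomials in the $e_i$ and in finitely many elements
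of a basis of $A(U)$, for some $U\in Z$. Lift these elements locally to
$\wt A$, and form the same orbit sums.

Denote reduction modulo $p$ by a bar, and put
$$
\wt R=\bigl\{(x,a)\in\wt Q\times\wt A^\tw\ \big|\ \phi(\bar x)=\bar a\bigr\},
\qquad R=\wt R/p\wt R,\qquad f(x,a)=\bar x.
$$
Here $\wt A^\tw$ sits in degree $0$, and $\wt R$ is a fiber product of
DG $W$-algebras. The map $\wt R\to Q$ is surjective, with kernel
$p\wt Q\oplus p\wt A^\tw\cong Q\oplus A^\tw$. Inside this kernel,
$p\wt R$ is the graph of $\phi$. We thus have an exact sequence of
complexes
$$
0\longrightarrow A^\tw\longrightarrow R\overset{f}{\longrightarrow}Q
\longrightarrow0,
$$
in which the first map is $\bar a\mapsto(0,pa)$.

Let us compute the connecting map $\Hh_1(Q)\to A^\tw$. For a local
section $a$ of $\wt A$, the pair $(a^{\otimes p},a^\tw)$ lies in
$\wt R$. Therefore
$$
d(a^{\otimes p}e,\,0)=(pa^{\otimes p},\,0)\equiv(0,\,-pa^\tw)
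\pmod{p\wt R}.
$$
So the connecting map sends $\bar a^{\otimes p}e$ to $-\bar a^\tw$, and
by Lemma~\ref{Q} it is an isomorphism. It follows that $\Hh_1(R)=0$,
and that $f$ is an isomorphism on $\Hh_i$ for all $i\neq1$. Now apply
Lemma~\ref{Q} again.
\end{proof}

\section{Degeneration.}\label{deg}

\subsection{Positive characteristic.}

\begin{theorem}\label{main}
Let $k$ be a perfect field of characteristic $p>0$, and let $A$ be a
sheaf of associative unital $k$-algebras on a site $Z$. Suppose that
\begin{itemize}
\item[\rm(i)] the diagonal bimodule $A$ has a flat resolution of length $n$,
\item[\rm(ii)] $H^i(Z,V)=0$ for $i>m$ and all sheaves $V$ of $k$-vector spaces,
\item[\rm(iii)] $n+m\leq 2p-2$, as is the case if $p>n+m$,
\item[\rm(iv)] every $HH_l(A)$ is finite-dimensional, and
\item[\rm(v)] $A$ lifts to a flat sheaf of $W_2(k)$-algebras.
\end{itemize}
Then the Hochschild-to-cyclic spectral sequence of $A$ degenerates at
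the first page.
\end{theorem}

Write $A^e=A\otimes A^{opp}$. By (i), the sheaf
$\Hh_i(C(A))=\sTor_i^{A^e}(A,A)$ vanishes for $i>n$. So $HH_l(A)=0$
unless $-m\leq l\leq n$, and $h=\sum_l\dim HH_l(A)$ is finite.

\begin{lemma}\label{count}
Under the hypotheses of Theorem~\ref{main}, we have
$\dim\Hy_l(F_1(X))=h$ for $l>n$.
\end{lemma}

\begin{proof}
Take $R$, $f$ and $\eps$ from Proposition~\ref{R}. By the K\"unneth
formula, the kernel of the surjection $\eps^{\otimes(q+1)}$ has no
homology in degrees below $2p-2$. The same is then true of the kernel
$J$ of $C(\eps):C(R)\to C(A)^\tw$. By \eqref{van} and (iii), we have
$\Hy_{l-1}(J)=0$ for $l\leq n$. As $HH_l(A)=0$ for $l>n$, the map
$C(\eps)$ is surjective on $\Hy_l$ for every $l$.

Since $f$ takes values in $\sigma$-invariants, it induces a simplicial
map $C(f):C(R)\to C(D,\sigma)=Y$ with image in $Y^G$. So for each
$j\geq1$, the formula $y\mapsto C(f)(y)\,t_j$ defines chain maps
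$R^{\otimes(q+1)}[j]\to T(Y_q)$. Their sources live in degrees
$\geq j$, so they land in $\tau_{\geq j}T(Y_q)$. Using Lemmas~\ref{XY}
and~\ref{cartier}, we obtain maps
$$
C(R)[j]\longrightarrow F_j(Y)\longrightarrow
\Hh_jT(Y_\bullet)[j]\cong C(A)^\tw[j].
$$
By Lemma~\ref{diag}, the composite sends $y_0\otimes\dots\otimes y_q$
to $\phi f(y_0)\otimes\dots\otimes\phi f(y_q)$; that is, it is
$C(\eps)[j]$. Hence the second map is surjective on every $\Hy_l$, and
\eqref{gr} yields short exact sequences
$$
0\to\Hy_l(F_{j+1}(Y))\to\Hy_l(F_j(Y))\to HH_{l-j}(A)^\tw\to0.
$$
We have $\Hy_l(F_j(Y))=0$ for $j>l+m$. Therefore
$\Hy_l(F_1(X))\cong\Hy_l(F_1(Y))$ has dimension
$\sum_{j\geq1}\dim HH_{l-j}(A)$, which is $h$ if $l>n$.
\end{proof}

To pass from $F_1(X)$ to $X_{hG}$, we need a bound on $X_G$. A flat
resolution need not be homotopy equivalent to the bar resolution, so we
argue locally, one homology class at a time.

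\begin{lemma}\label{bounded}
Under hypothesis {\rm(i)}, we have $\Hh_l(X_G)=0$ for $l>pn$.
\end{lemma}

\begin{proof}
For the moment, let $A$ be an ordinary algebra. For a bimodule $M$, let
$\Psi(M)$ be the quotient of $(M^{\otimes p})_G$ by the relations
$x_1a\otimes x_2\otimes\cdots=x_1\otimes ax_2\otimes\cdots$, $a\in A$.
For a complex of bimodules $L$ in non-negative degrees, define
$\Psi(L)$ by applying $\Psi$ termwise to the simplicial bimodule given
by the Dold--Kan correspondence \cite[8.4]{We}. This construction has
three properties.
\begin{itemize}
\item[(a)] It commutes with filtered colimits, and homotopic maps
induce the same map on homology. Indeed, chain homotopies correspond to
simplicial homotopies, which any functor preserves.
\item[(b)] If $L$ lives in degrees $\leq n$, then $H_l\Psi(L)=0$ for
$l>pn$. Indeed, $\Psi(L)_l$ is spanned by tensors
$\alpha_1^*x_1\otimes\dots\otimes\alpha_p^*x_p$, where each $\alpha_i$
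is a monotone surjection from $\{0,\dots,l\}$ with at most $n$ jumps.
If $l>pn$, there is a place where no $\alpha_i$ jumps, so the tensor is
degenerate.
\item[(c)] If $P$ is the normalized bar resolution of $A$, then
$\Psi(P)=X_G$. Indeed, the simplicial bimodule is
$q\mapsto A^{\otimes(q+2)}$, and the isomorphism multiplies the last
factor of each of its $p$ copies into the first factor of the next.
\end{itemize}

Now let $A$ be a sheaf, and let $P_U$ be the normalized bar resolution
of $A(U)$. By (c), a section of $\Hh_l(X_G)$ is locally represented by
a class $z\in H_l\Psi(P_U)$. The bimodules in $P_U$ are free, so by (a)
the class $z$ comes from a subcomplex $g:L\hookrightarrow P_U$ spanned
by finitely many basis elements. We claim that on the members $U'$ of
some covering of $U$, the map $g:L\to P_{U'}$ of complexes of
$A(U)$-bimodules is homotopic to one that vanishes in degrees $>n$.
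Such a map factors through the terms of $P_{U'}$ of degree $\leq n$. So
the claim, with (a) and (b), shows that $z$ vanishes locally if $l>pn$.

The claim involves finitely many sections and equations. We may thus
replace the presheaf $U\mapsto P_U$ by its sheafification $\Pp$, a flat
resolution of $A$, and regard $L$ as a bounded complex of finite free
$A^e$-modules over $U$. Let $I=d\Pp_{n+1}$ and $\Omega=\Pp_n/I$. Then
$\Omega$ is flat, because $\sTor_1(-,\Omega)=\sTor_{n+1}(-,A)=0$.

Let $M$ and $M'$ be the cokernels of $d:L_{n+1}\to L_n$ and of its
transpose. The map of exact functors $\sHom(L_n,-)\to\sHom(L_{n+1},-)$
has kernel $\sHom(M,-)$ and cokernel $M'\otimes_{A^e}-$. The snake
lemma gives an exact sequence
$$
\sHom(M,\Pp_n)\to\sHom(M,\Omega)\to M'\otimes_{A^e}I\to
M'\otimes_{A^e}\Pp_n,
$$
whose last map is injective since $\Omega$ is flat. So the map
$M\to\Omega$ induced by $g_n$ lifts locally to $\Pp_n$. In other words,
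locally there is $g_n':L_n\to\Pp_n$ with $g_n'd=0$ and $g_n'\equiv g_n$
modulo $I$. Then $g'=(g_0,\dots,g_{n-1},g_n',0,\dots)$ is a chain map,
and it agrees with $g$ on $\Hh_0$. Since $\Pp$ is a resolution, the
usual induction on the degree constructs a homotopy between $g$ and
$g'$. It lifts only finitely many sections, so it can be carried out on
a covering.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $l>pn$. By Lemma~\ref{bounded} and \eqref{van}, both $\Hy_l(X_G)$
and $\Hy_{l+1}(X_G)$ vanish. Lemmas~\ref{count}, \ref{cartier}
and~\ref{gysin} now give
$$
h=\dim\Hy_l(F_1(X))=\dim\Hy_l(X_{hG})\leq\dim HC_l(A)+\dim HC_{l-1}(A).
$$
But the first page of the spectral sequence has dimension $h$ in total
degrees $l$ and $l-1$ taken together. So every differential leaving
total degree $l$ is zero, for all $l>pn$.

Suppose by induction that the differentials on the pages before the
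$r$-th vanish. Then $u$ is surjective on the $r$-th page. Any element
of this page is thus of the form $u^ix$ with $\deg x>pn$, and
$d^r(u^ix)=u^id^r(x)=0$.
\end{proof}

\subsection{Characteristic zero.}
The reduction to positive characteristic follows \cite{DI}. In the next
statement, tensor products and homology are taken over the ring $O$.

\begin{theorem}\label{model}
Let $O\supset\Z$ be a finitely generated integral domain, and let $A$
be a flat sheaf of $O$-algebras on a site $Z$. Suppose that the
diagonal bimodule has a flat resolution of length $n$, that
$H^i(Z,V)=0$ for $i>m$ and all sheaves $V$ of $O$-modules, and that
every $HH_l(A)$ is finitely generated over $O$. Then the
Hochschild-to-cyclic spectral sequence degenerates after inverting some
non-zero $s\in O$. In particular, it degenerates over the fraction
field, and over $O$ itself if $HH_\bullet(A)$ is torsion-free.
\end{theorem}

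\begin{proof}
Only finitely many $HH_l(A)$ are non-zero. Choose $s$ divisible by
$(n+m)!$ so that $O[1/s]$ is smooth over $\Z$ and all the
$HH_l(A)[1/s]$ are free. Let $\m$ be a maximal ideal not containing
$s$. Then $k=O/\m$ is a finite field of characteristic $p>n+m$.

Put $A_k=A\otimes_Ok$. Since $A$ is flat over $O$, the given resolution
reduces to a flat resolution of $A_k$. By smoothness, $O\to k$ lifts to
$O\to W_2(k)$, and base change provides a flat lifting of $A_k$. Since
$O_\m$ is regular, $k$ has a finite resolution by finitely generated
projective $O$-modules, so derived tensor product with $k$ commutes
with hypercohomology. By freeness, $HH_l(A_k)=HH_l(A)\otimes_Ok$. Thus
Theorem~\ref{main} applies to $A_k$.

Invert $s$, and suppose that the differentials before $d^r$ vanish.
Then $d^r$ is a map of free $O[1/s]$-modules. Its reduction modulo $\m$
is the differential for $A_k$, which is zero. The maximal ideals of
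$O[1/s]$ intersect in $0$, so $d^r=0$.
\end{proof}

This is the form in which we understand \cite[Theorem 6.4]{K1}. The
statement there mentions neither characteristic $0$ nor localization,
but its proof needs large residue characteristics and removes a closed
subset of $\operatorname{Spec}O$.

\begin{remark}
The last theorem of \cite{K1}, Theorem 6.5, asserts degeneration over a
field of characteristic $0$ under (i), (ii) and (iv) alone, provided
$A$ is Noetherian and generated by finitely many local sections. This
is false as stated; the difficulty is that a model of $A$ need not have
finitely generated Hochschild homology. Kubrak and Prikhodko \cite{KP}
study the same phenomenon for stacks, and the use of a line bundle of
infinite order below occurs in their Example 2.3.11.

Let $\Gamma$ be a complex elliptic curve, and let
$\pi:\Gamma'\to\Gamma$ be a non-trivial $\mathbb{G}_a$-torsor. The
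sheaf $\pi_*\calo$ is the increasing union of the symmetric powers of
the non-split self-extension of $\calo_\Gamma$. Each of these has
one-dimensional $H^0$ and $H^1$ \cite{At}, so
$H^\bullet(\Gamma',\calo)$ is finite-dimensional. The torsor becomes
trivial over itself, so $\pi^*$ kills
$H^1(\Gamma,\calo)\cong H^1(\Gamma,\Omega^1)$. Hence the pullback of
any line bundle from $\Gamma$ has an algebraic connection.

Choose line bundles $M_1$ of degree $1$, and $M_0$ of degree $0$ and
infinite order, on $\Gamma$. Put $M=\pi^*M_1\boxtimes M_0$ on
$S=\Gamma'\times\Gamma$, and let $N\to S$ be the corresponding
$\mathbb{G}_m$-torsor. The bundle $M$ has an algebraic connection,
which is not flat because $c_1(M)\neq0$ in $H^2(S,\mathbb{C})$. Its
connection form is a global $1$-form on $N$ which is not closed. On the
other hand, $M_0^r$ has no cohomology for $r\neq0$, so
$$
H^\bullet(N,\calo)=\bigoplus_{r\in\Z}H^\bullet(S,M^r)=H^\bullet(S,\calo)
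$$
is finite-dimensional. So are all the $H^\bullet(N,\Omega^i)$, because
$\Omega^1_N$ is an iterated extension of trivial line bundles.

Let $Z$ be the finite ordered set of intersections of the members of a
finite affine covering of $N$, with the trivial topology, and let
$A=\calo_N$. This algebra is Noetherian and finitely generated, and it
satisfies (i) and (ii). By the Hochschild--Kostant--Rosenberg theorem
\cite[3.4]{L}, we have $HH_l(A)=\bigoplus_iH^{i-l}(N,\Omega^i)$, and
$d^1$ is the de Rham differential. Thus (iv) holds, and yet $d^1\neq0$.
\end{remark}

\end{document}
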